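\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\title{\vspace{-1.2cm} Bisection Width of Hypergraphs by Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Extending a classical theorem of Alon, R\"aty and Tomon proved that for $d\ll n^{1/2}$, every $r$-uniform $d$-regular hypergraph on $n$ vertices has a bisection with at most
$$\frac{dn}{r}\left(1-\frac{1}{2^{r-1}}\right)-\Omega_r(\sqrt{d}n)$$
edges. Their proof rounds a system of vectors by a random half-space, and rests on a geometric estimate for the volume of an intersection of $r$ half-spaces. We give a short proof that uses only coin flips: every vertex gets a random sign, and then either keeps it or adopts the majority sign of its neighborhood. The proof is self-contained, gives explicit constants and a polynomial-time randomized algorithm, and applies to non-uniform hypergraphs. A small change in its last step extends the range to $d\ll n^{2/3}$.
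\end{abstract}

\section{Introduction}

\subsection{Bisection width}

Let $H$ be a hypergraph on vertex set $V$. A set $X\subset V$ \emph{cuts} an edge if the edge meets both $X$ and $V\setminus X$, and $\cut(X)$ denotes the number of edges cut by $X$. If the sizes of $X$ and $V\setminus X$ differ by at most one, then they form a \emph{bisection} of \emph{size} $\cut(X)$. The smallest size of a bisection is the \emph{bisection width} $\bw(H)$.

Alon \cite{Alon} proved that $\bw(G)\leq \frac{dn}{4}-\Omega(\sqrt{d}n)$ for every $d$-regular graph $G$ on $n$ vertices with $d=O(n^{1/9})$. By a result of Bollob\'as \cite{Bollobas} on random regular graphs, the term $\sqrt{d}n$ has the right order. R\"aty, Sudakov, and Tomon \cite{RST} reached $d=O(n^{2/3})$ by semidefinite programming techniques, and denser graphs were recently treated by Janzer, Tomon, and Yip \cite{JTY}.

\medskip

For hypergraphs, the benchmark is the expected number of edges cut by a uniformly random subset of $V$, namely
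$$\beta(H)=\sum_{e\in E(H)}\left(1-2^{1-|e|}\right).$$
The main theorem of R\"aty and Tomon \cite{RT} says that some bisection beats this benchmark by the same margin as in the case of graphs.

\begin{theorem}[R\"aty and Tomon \cite{RT}]\label{thm:bisection}
For every integer $r\geq 2$ there are $c,\varepsilon>0$ such that every $r$-uniform $d$-regular hypergraph $H$ on $n$ vertices with $d\leq \varepsilon n^{1/2}$ satisfies
$$\bw(H)\leq e(H)\left(1-\frac{1}{2^{r-1}}\right)-c\sqrt{d}n.$$
Moreover, such a bisection can be found in randomized polynomial time.
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem. It yields $\varepsilon=2^{-r-1}r^{-2}$ and $c=2^{-r-3}r^{-3/2}$. Neither regularity nor uniformity plays a role, so we prove the following more general statement.

\begin{theorem}\label{thm:mixed}
Let $H$ be a hypergraph with $n$ vertices, $m\geq 1$ edges and maximum degree $\Delta$, in which every edge has between $2$ and $r$ vertices. Put
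$$\gamma=\frac{m}{2^{r+1}\sqrt{r\Delta}}.$$
If $\Delta^2\sqrt{n}\leq \frac{m}{2^{r+1}r}$, then $\bw(H)\leq \beta(H)-\gamma/2$. Moreover, a bisection of size at most $\beta(H)-\gamma/4$ can be found in randomized polynomial time.
\end{theorem}

Theorem \ref{thm:bisection} is trivial for $d=0$, and otherwise it is the case $\Delta=d$, $m=dn/r$ of Theorem \ref{thm:mixed}. Indeed, the hypothesis then reads $d\leq 2^{-r-1}r^{-2}n^{1/2}$, and $\gamma/4=2^{-r-3}r^{-3/2}\sqrt{d}n$. Theorem \ref{thm:mixed} also contains the two extensions stated in \cite{RT}: to hypergraphs of average degree $d$ and maximum degree $O(d)$, and to non-uniform hypergraphs.\footnote{In the arXiv version of \cite{RT}, the hypothesis of the non-uniform Theorem 1.2 is printed as $\Delta^2\leq \varepsilon mn^{1/2}$. The exponent should be $-1/2$, as in Lemma 4.1 (ii) there: large complete graphs satisfy the printed hypothesis, but not the conclusion. Edges of size one, which are never cut, must also be excluded.} We do not revisit the results of \cite{RT} on discrepancy and eigenvalues.

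\subsection{Larger degrees}

Our construction gives the same bound in a wider range, if the two parts are balanced with a little more care.

\begin{theorem}\label{thm:larger}
The conclusions of Theorem \ref{thm:mixed} also hold under the hypothesis $\Delta^2\leq \frac{\sqrt{mn}}{2^{r+4}r^3}$. In particular, Theorem \ref{thm:bisection} holds for $d\leq \varepsilon n^{2/3}$, with a suitable $\varepsilon=\varepsilon(r)>0$.
\end{theorem}

For $r=2$, this is the range of \cite{RST}. For hypergraphs, Janzer and Portier \cite[Section 9]{JP} have announced a forthcoming proof of the bound under a nearly optimal condition on $d$, based on their methods for MaxCut. We have not seen that proof, and we claim no priority for the range. Theorem \ref{thm:larger} is included because it takes little extra work, and it is not needed for Theorem \ref{thm:bisection}.

\section{Proof overview}

We keep the outer plan of \cite{RT}: find a random set $X$ that cuts few edges, show by a second moment calculation that $|X|$ is close to $n/2$, and move a few vertices. In \cite{RT}, following \cite{RST} and Goemans and Williamson \cite{GW}, one assigns vectors to the vertices and defines $X$ by a random half-space. The main work is then a two-sided estimate for the probability that $r$ nearly orthogonal vectors all lie in this half-space. It is proved by putting the vectors in triangular form, bounding their entries by a double induction, and comparing volumes.

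We need no vectors and no estimate of this kind. Fix a set $L$ cutting at least half of the edges, and give every vertex a random sign. The vertices in $L$ keep their signs, and the others take the majority sign of their neighborhoods. An edge cut by $L$ contains a vertex that keeps its sign and a vertex that listens to it. These two agree with probability $\frac{1}{2}+\Omega_r(\Delta^{-1/2})$, since a vote among $O_r(\Delta)$ voters is decided by a given voter with probability $\Omega_r(\Delta^{-1/2})$. Majority is monotone, so by Harris's inequality the remaining vertices of the edge cannot spoil this advantage, however their neighborhoods overlap. Finally, each sign is used in at most $r\Delta$ votes, and this alone bounds the variance of $|X|$.

Improving a random cut by one round of local decisions is an old idea. It appears in the work of Shearer \cite{Shearer} on MaxCut and in that of Alon \cite{Alon}. The division into vertices that keep a random value and vertices that respond to them is used by Barak et al.\ \cite{Barak} for constraint satisfaction problems. Our contribution is to observe that for bisections of hypergraphs, the two standard facts of the next section handle all the dependencies that such a rule creates.

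\section{Two probabilistic lemmas}

In this section, $V$ is a finite set and $x$ is a uniformly random element of $\{-1,1\}^V$. Both lemmas are known, and we include their proofs. An event is \emph{increasing} if it is preserved when a coordinate of $x$ is changed from $-1$ to $1$.

\begin{lemma}[Harris \cite{Harris}]\label{lemma:harris}
If $A_1,\dots,A_t$ are increasing events, then
$$\PP(A_1\cap\dots\cap A_t)\geq \PP(A_1)\cdots\PP(A_t).$$
\end{lemma}

\begin{proof}
Intersections of increasing events are increasing, so we may take $t=2$. Use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $u\in V$, and let $a_{\pm}$ and $b_{\pm}$ be the probabilities of $A_1$ and $A_2$ given $x(u)=\pm 1$. Then $a_+\geq a_-$ and $b_+\geq b_-$, so by induction
$$\PP(A_1\cap A_2)\geq \frac{a_+b_++a_-b_-}{2}\geq \frac{a_++a_-}{2}\cdot\frac{b_++b_-}{2}=\PP(A_1)\PP(A_2).\qedhere$$
\end{proof}

The second lemma is a special case of the variance drop lemma of Madiman and Barron \cite{MB}, which has its origin in the work of Hoeffding \cite{Hoeffding}.

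\begin{lemma}\label{lemma:variance}
Let $f_1,\dots,f_t$ be real functions of $x$ such that at most $\ell$ of them depend on any given coordinate. Then $\Var(\sum_i f_i)\leq \ell\sum_i\Var(f_i)$.
\end{lemma}

\begin{proof}
Write $f_i=\sum_{S\subset V}\hat{f}_i(S)\prod_{u\in S}x(u)$. The monomials are orthonormal, and $\hat{f}_i(S)\neq 0$ only if $f_i$ depends on every coordinate in $S$. For $S\neq\emptyset$, this happens for at most $\ell$ indices $i$. By the Cauchy--Schwarz inequality,
$$\Var\Big(\sum_i f_i\Big)=\sum_{S\neq\emptyset}\Big(\sum_i\hat{f}_i(S)\Big)^2\leq \ell\sum_{S\neq\emptyset}\sum_i\hat{f}_i(S)^2=\ell\sum_i\Var(f_i).\qedhere$$
\end{proof}

\section{Bisection width}\label{sect:bisection}

In this section, we prove Theorem \ref{thm:mixed}, and with it Theorem \ref{thm:bisection}. Write $V=V(H)$, $\beta=\beta(H)$ and $D=r\Delta$. Let $N[v]$ consist of $v$ and the vertices sharing an edge with $v$, so that $|N[v]|\leq 1+(r-1)\Delta\leq D$.

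Fix $L\subset V$ with $\cut(L)\geq m/2$. Such a set exists, as a uniformly random set cuts each edge with probability at least $1/2$. For $v\in L$, let $B_v=\{v\}$. For $v\notin L$, let $B_v$ be whichever of $N[v]$ and $N[v]\setminus\{v\}$ has odd size. Choose $x\in\{-1,1\}^V$ uniformly at random, and define
$$\sigma_v=\sign\Big(\sum_{u\in B_v}x(u)\Big),\qquad X=\{v\in V:\sigma_v=1\},\qquad Y=V\setminus X.$$
Every $|B_v|$ is odd, so $\sigma_v\in\{-1,1\}$, and replacing $x$ with $-x$ exchanges $X$ and $Y$. Hence, $X$ and $Y$ have the same distribution, and each event $\{v\in X\}$ has probability $1/2$. These events are increasing, so Lemma \ref{lemma:harris} gives
\begin{equation}\label{equ:positive}
\PP(S\subset X)\geq 2^{-|S|}\quad\text{for every }S\subset V.
\end{equation}

\begin{lemma}\label{lemma:key}
Let $Z=|X|-|Y|$. Then
\begin{itemize}
\item[(i)] $\EE(\cut(X))\leq \beta-\gamma$,
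\item[(ii)] $\EE(Z^2)\leq Dn$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be an edge cut by $L$, and pick $u\in e\cap L$ and $v\in e\setminus L$. Then $\sigma_u=x(u)$ and $u\in B_v$. Write $|B_v|=2k+1$. Given $x(u)=1$, we have $v\in X$ exactly when the other $2k$ signs in $B_v$ have nonnegative sum. This has probability $(1+p)/2$, where
$$p=\binom{2k}{k}4^{-k}\geq \frac{1}{2\sqrt{D}}$$
is the probability of a tie. (Here $p=1$ if $k=0$, and otherwise we use the standard bound $\binom{2k}{k}\geq 4^k/(2\sqrt{k})$.) Thus $\PP(u,v\in X)=(1+p)/4$. Apply Lemma \ref{lemma:harris} to this event and the events $\{w\in X\}$ for $w\in e\setminus\{u,v\}$ to get
$$\PP(e\subset X)\geq 2^{-|e|}(1+p)\geq 2^{-|e|}+\frac{1}{2^{r+1}\sqrt{D}}.$$
This holds for at least $m/2$ edges, and the other edges satisfy (\ref{equ:positive}). Therefore,
$$\EE(\cut(X))=\sum_{e\in E(H)}\big(1-2\PP(e\subset X)\big)\leq \beta-\frac{m}{2^{r+1}\sqrt{D}}=\beta-\gamma,$$
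which is (i).

For (ii), note that $Z=\sum_{v}\sigma_v$, where each $\sigma_v$ has mean $0$ and variance $1$. If $\sigma_v$ depends on $x(u)$, then $v\in N[u]$. So Lemma \ref{lemma:variance} applies with $\ell=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Move any $\lfloor |Z|/2\rfloor$ vertices from the larger of $X$ and $Y$ to the smaller. This gives a bisection, whose size $T$ is at most $\cut(X)+\Delta|Z|/2$. By Lemma \ref{lemma:key} and the inequality $\EE|Z|\leq\sqrt{\EE(Z^2)}$,
$$\bw(H)\leq \EE(T)\leq \beta-\gamma+\frac{\Delta\sqrt{r\Delta n}}{2}\leq \beta-\frac{\gamma}{2},$$
where the last inequality is a rearrangement of the hypothesis $\Delta^2\sqrt{n}\leq \frac{m}{2^{r+1}r}$.

The construction takes polynomial time: to find $L$, select two vertices from each edge and cut the resulting multigraph greedily. By Markov's inequality,
$$\PP\left(T>\beta-\frac{\gamma}{4}\right)\leq \frac{\beta-\gamma/2}{\beta-\gamma/4}\leq 1-\frac{\gamma}{4m}.$$
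So the best of $\lceil 4m/\gamma\rceil=O_r(\sqrt{\Delta})$ independent runs has size at most $\beta-\gamma/4$ with probability at least $1/2$.
\end{proof}

\section{Larger degrees}

It remains to prove Theorem \ref{thm:larger}. We keep the notation of Section \ref{sect:bisection}, and note that (\ref{equ:positive}) and Lemma \ref{lemma:key} did not use any upper bound on $\Delta$. The only change is that the vertices to be moved are chosen at random, as is done for graphs in \cite{RST}. The edges that become cut are then almost offset by those that cease to be cut.

\begin{proof}[Proof of Theorem \ref{thm:larger}]
Let
$$s=\beta-\EE(\cut(X))=2\sum_{e\in E(H)}\left(\PP(e\subset X)-2^{-|e|}\right),$$
so $s\geq\gamma$ by Lemma \ref{lemma:key}. For $U\subset V$, let $W(U)=\sum_{e\in E(H)}w_e(U)$, where
$$w_e(U)=\begin{cases}|e| &\text{if }e\subset U,\\ -1&\text{if }|e\cap U|=1,\\ 0&\text{otherwise.}\end{cases}$$

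Condition on $x$, and let $U$ be the larger of $X$ and $Y$ (either one if $Z=0$). Move a uniformly random set of $\lfloor |Z|/2\rfloor$ vertices of $U$ to the other part, and let $T$ be the size of the resulting bisection. Each vertex of $U$ moves with the same probability $q\leq |Z|/n$. An edge $e\subset U$ becomes cut with probability at most $|e|q$, an edge with $|e\cap U|=1$ ceases to be cut with probability $q$, and no other edge becomes newly cut. So the cut grows by at most $qW(U)$ in conditional expectation. Writing $a_+=\max\{a,0\}$, this is at most $\frac{|Z|}{n}(W(X)_++W(Y)_+)$. By the Cauchy--Schwarz inequality, Lemma \ref{lemma:key} (ii), and the symmetry of $X$ and $Y$,
\begin{equation}\label{equ:balance}
\EE(T)\leq \beta-s+2\sqrt{\frac{D}{n}}\cdot\sqrt{\EE\big(W(X)_+^2\big)}.
\end{equation}

Next, we bound the mean and the variance of $W(X)$. For $v\in e$, symmetry and (\ref{equ:positive}) give
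$$\PP(e\cap X=\{v\})=\PP(e\setminus\{v\}\subset Y)-\PP(e\subset Y)\geq 2^{1-|e|}-\PP(e\subset X).$$
Hence $\EE(w_e(X))\leq 2|e|\big(\PP(e\subset X)-2^{-|e|}\big)$. The right-hand side is nonnegative, so $\EE(W(X))\leq rs$. Each coordinate of $x$ affects at most $D$ of the signs $\sigma_v$, and therefore at most $D\Delta$ of the variables $w_e(X)$. As $|w_e(X)|\leq r$, Lemma \ref{lemma:variance} gives $\Var(W(X))\leq r^2D\Delta m$. Since $W(X)_+\leq rs+|W(X)-\EE(W(X))|$, we conclude that
$$\sqrt{\EE\big(W(X)_+^2\big)}\leq rs+r\sqrt{D\Delta m}.$$
Substituting this and $D=r\Delta$ into (\ref{equ:balance}),
$$\EE(T)\leq \beta-s+2r^{3/2}\sqrt{\frac{\Delta}{n}}\cdot s+\frac{2r^2m}{\sqrt{\Delta}}\cdot\frac{\Delta^2}{\sqrt{mn}}.$$

Our hypothesis is $\Delta^2\leq\eta\sqrt{mn}$ with $\eta=2^{-r-4}r^{-3}$, so the last term is at most $\frac{m}{2^{r+3}r\sqrt{\Delta}}\leq\gamma/4$. As $m\leq \Delta n$, the hypothesis also implies $\Delta\leq\Delta^{3/2}\leq\eta n$, so the preceding term is at most $2r^{3/2}\sqrt{\eta}\,s\leq s/4$. Thus,
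$$\EE(T)\leq \beta-\frac{3s}{4}+\frac{\gamma}{4}\leq\beta-\frac{\gamma}{2},$$
and the algorithmic statement follows from Markov's inequality as before. Finally, if $H$ is $r$-uniform and $d$-regular, then the hypothesis reads $d\leq (\eta/\sqrt{r})^{2/3}n^{2/3}$.
\end{proof}

\end{document}
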